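# The Noisy Permutation Multiple Access Wire-Tap Channel

Claude

*Autonomous unpublished manuscript*

**Abstract.** Several users send symbols through a noisy medium that erases both their order and their origin, while a wire-tapper watches through a second such medium. Only histograms survive, so rates are measured on the scale $\log n$. We determine the secrecy capacity region under individual secrecy for any number of users and every pair of finite channels. No positivity, rank or degradedness assumption is made. The region is a finite union of rational polytopes and need not be convex. Deterministic codes achieve it with vanishing total leakage, and the converse holds even for stochastic encoders under weak secrecy. For identical users we also obtain the region under collective secrecy. With one user, the secrecy capacity is the value of a finite recursion over subsets of the input alphabet. Attaining it can require arbitrarily many scales $n,n^{1/2},n^{1/4},\dots$ of symbol frequencies.

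## I. Introduction

Wyner [1] showed that channel noise can keep a message secret without a key. Csiszár and Körner [2] found the secrecy capacity of every discrete memoryless wire-tap channel. Tekin and Yener [3] studied several transmitters and introduced two requirements. *Collective* secrecy protects the messages from the wire-tapper's observation. *Individual* secrecy must persist when the other users' codewords are disclosed. These works assume that symbols arrive in order.

Order is lost in multipath packet networks, in molecular storage, and in the anonymous channels used for cryptography and privacy [4], [5]. Kovačević and Tan [6] developed codes on multisets for such channels. Makur [7] studied a memoryless channel $W$ followed by a uniform permutation, and showed that $n^{(\operatorname{rank}W-1)/2-o(1)}$ messages can be sent. Tang and Polyanskiy [8] proved a matching converse for strictly positive $W$ and for several families with zeros. Lu and Makur [9] found the capacity region when the users' symbols are added before the noise and the permutation. Secrecy under shuffling was considered by Vippathalla and Kashyap [10] for DNA storage, where the strands grow long enough to carry indices. We know of no general secrecy capacity formula for fixed alphabets, even with one user.

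In this paper we find the individual secrecy capacity region when the symbols of all users are pooled and shuffled. The difficulty comes from zeros in the channel matrices. A symbol used $n^\gamma$ times can carry a signal of size $n^\gamma$. It also creates noise of size $n^{\gamma/2}$, but only in the directions allowed by its output support. That noise may hide another signal from the wire-tapper, from the receiver, or from both. The users must therefore choose the order of magnitude of every symbol frequency, and the optimal choices can differ from symbol to symbol.

Two ideas come from Gaussian channels. We split signals into levels as in Avestimehr, Diggavi and Tse [11]. Transmitting in the wire-tapper's null space, and giving its observation to the receiver in the converse, are familiar from multi-antenna secrecy [12].

Finally, we fix notation. Vectors are rows, $e_a$ is a coordinate vector, $|\cdot|$ is the Euclidean norm or the size of a set, and logarithms are natural. Total variation distance is $d_{TV}$. Positive constants $c,C$ may change between lines and never depend on $n$.

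## II. System Model and Problem Statement

User $k\in\mathcal K=\{1,\dots,K\}$ has a finite alphabet $\mathcal X_k$. The alphabets are disjoint, with union $\mathcal X$. The receiver's channel $W$ and the wire-tapper's channel $E$ are stochastic matrices from $\mathcal X$ to finite sets $\mathcal Y$ and $\mathcal Z$. Their rows are $W_a$ and $E_a$.

Each user sends $n$ symbols. The symbols pass independently through the channel, and all $Kn$ outputs are uniformly permuted. We may thus identify a codeword with its histogram $X_k\in\mathbb Z_{\ge0}^{\mathcal X}$, which is supported on $\mathcal X_k$ and sums to $n$. Put $X=\sum_kX_k$, and write $X_a$ for the count of symbol $a$. Given $X=x$, the two observations are

$$Y=\sum_{a\in\mathcal X}\operatorname{Mult}(x_a,W_a),\qquad Z=\sum_{a\in\mathcal X}\operatorname{Mult}(x_a,E_a),$$

with independent multinomial summands in each sum. Only these two marginal channels matter.

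The messages $M_k\in\mathcal M_k$ are independent and uniform. Each encoder may use private randomness. The receiver estimates $M=(M_1,\dots,M_K)$ from $Y$.

### A. The Secrecy Measures

We use the two notions of [3], normalized by $\log n$. Let $X_{k^c}$ denote the codewords of all users other than $k$.

1) *Individual secrecy:* $I(M_k;Z\mid X_{k^c})=o(\log n)$ for every $k$.

2) *Collective secrecy:* $I(M;Z)=o(\log n)$.

The first implies the second, because independence of the users gives $I(M_k;Z\mid M_1,\dots,M_{k-1})\le I(M_k;Z\mid X_{k^c})$.

### B. The Secrecy Capacity Regions

**Definition 1.** A vector $R$ is achievable if there are codes with $\log|\mathcal M_k|/\log n\to R_k$ for every $k$, vanishing average error probability, and the required secrecy. The closures of the achievable sets are $\mathcal C^I$ for individual secrecy and $\mathcal C^C$ for collective secrecy.

### C. Some Preliminary Definitions

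For $B\subseteq\mathcal X$, join $y,y'\in\mathcal Y$ by an edge whenever both lie in the support of $W_a$ for some $a\in B$. The *noise space* $N_W(B)$ is the span of the vectors $e_y-e_{y'}$ over these edges. It consists of the vectors that sum to zero on every connected component. Define $N_E(B)$ in the same way.

The centered output of symbol $a$ lies in $N_W(\{a\})$ and has mean square norm at most one. Hence

$$\mathbb E\big[\operatorname{dist}(Y-xW,N_W(B))^2\mid X=x\big]\le\sum_{a\notin B}x_a,\tag{1}$$

and likewise for $Z$ and $E$.

Let $V_k(A)$ be the space of zero-sum vectors supported on $A\cap\mathcal X_k$. For $B\subseteq A\subseteq\mathcal X$ and $S\subseteq\mathcal K$, put

$$U_k(A,B)=\{v\in V_k(A):vE\in N_E(B)\},$$

$$L_S(A,B)=N_W(B)+\sum_{k\in S}U_k(A,B)W,$$

$$f_S(A,B)=\dim L_S(A,B)-\dim N_W(B).$$

Thus $f_S$ counts the signal directions on $A$ that the noise of $B$ hides from the wire-tapper but not from the receiver.

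A *profile* is a vector $\gamma\in[0,1]^{\mathcal X}$. It is *admissible* if $\max_{a\in\mathcal X_k}\gamma_a=1$ for every $k$. With $A_\tau=\{a:\gamma_a>\tau\}$, define

$$F_S(\gamma)=\int_0^1 f_S(A_\tau,A_{2\tau})\,d\tau,\tag{2}$$

$$\mathcal G(\gamma)=\Big\{R\ge0:\ \sum_{k\in S}R_k\le F_S(\gamma)\ \text{ for all }S\subseteq\mathcal K\Big\},\qquad \mathcal G=\bigcup_{\gamma\ \text{admissible}}\mathcal G(\gamma).$$

Each $F_S$ is continuous. It is linear with rational coefficients once the order of the numbers $\gamma_a$ and $\gamma_a/2$ is fixed. Therefore $\mathcal G$ is a finite union of compact rational polytopes.

## III. Achievable Secrecy Rate Region

**Theorem 1.** Let $R\in\mathcal G$ and $\epsilon>0$. For some $c>0$ and all large $n$, there are deterministic codes with $|\mathcal M_k|\ge n^{R_k-\epsilon}$ and a distribution $Q_n$ such that, for every message tuple:

- the error probability is at most $n^{-c}$;
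- the law of $Z$ is within $n^{-c}$ of $Q_n$ in total variation.

In particular, $I(M;Z)\to0$, $I(M_k;Z\mid X_{k^c})\to0$, and $\mathcal G\subseteq\mathcal C^I$.

The secrecy analysis uses the following form of the local limit theorem.

**Lemma 2.** Fix a positive probability vector $p$ on $d$ points. Let $m\ge2$ and $|h|\le m/2$ be integers, and let $u\in\mathbb Z^d$ have sum $h$. Put $\eta=|h|/m+|u-hp|/\sqrt m$. Then

$$d_{TV}\big(\operatorname{Mult}(m+h,p),\ \operatorname{Mult}(m,p)+u\big)\le C(\eta+m^{-1/2})\log^3m,$$

where $C$ depends only on $p$.

*Proof.* By enlarging $C$, we may assume that $m$ is large and $\eta\le\log^{-3}m$. Let $P_m$ be the mass function of $\operatorname{Mult}(m,p)$. For an integer vector $z$ with sum $m$, write $w=z-mp$. Uniformly over $|w|\le2\sqrt m\log m$, Stirling's formula gives

$$\log P_m(z)=-\frac{d-1}{2}\log(2\pi m)-\frac12\sum_i\log p_i-\sum_i\frac{w_i^2}{2mp_i}+O\!\left(\frac{\log^3m}{\sqrt m}\right).$$

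Suppose $|w|\le\sqrt m\log m$. Apply this expansion to $P_m(z)$ and to $P_{m+h}(z+u)$, whose deviation from the mean is $w+u-hp$. The two logarithms differ by at most $C(\eta+m^{-1/2})\log^3m$. By Hoeffding's inequality, the remaining $z$ have $P_m$-probability at most $2d\exp(-2\log^2m/d)$. The claim follows, since the distance equals $\sum_z(P_m(z)-P_{m+h}(z+u))^+$. ∎

*Proof of Theorem 1.* Fix an admissible $\gamma$ with $R\in\mathcal G(\gamma)$.

**Choice of layers.** The function $S\mapsto F_S(\gamma)$ is nondecreasing and submodular, and it vanishes at $\emptyset$. For an ordering $\pi$ of the users, let $S(k)$ be the set of predecessors of $k$, and put $R_k^\pi=F_{S(k)\cup\{k\}}-F_{S(k)}$. By Edmonds' greedy theorem [13], $R$ is dominated by a convex combination $\sum_\pi\theta_\pi R^\pi$.

Cut $[0,1]$ into intervals on whose interiors $(A_\tau,A_{2\tau})$ is constant. Split each interval in the proportions $\theta_\pi$, and assign the ordering $\pi$ to the corresponding piece. Call the pieces of positive length *layers*. Let layer $j$ be $[\alpha_j,\beta_j]$, with associated sets $(A^j,B^j)$. Then

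$$a\in A^j\Rightarrow\gamma_a\ge\beta_j,\qquad a\in B^j\Rightarrow\gamma_a\ge2\beta_j,\qquad a\notin B^j\Rightarrow\gamma_a\le2\alpha_j.\tag{3}$$

In layer $j$, let $d_{jk}$ be the increment of $f_S(A^j,B^j)$ when user $k$ is added in the assigned order. By successively extending a basis, choose $b_{jki}\in U_k(A^j,B^j)$ for $1\le i\le d_{jk}$ so that the vectors $b_{jki}W$, over all $k$ and $i$, are linearly independent modulo $N_W(B^j)$. By construction,

$$\sum_j(\beta_j-\alpha_j)d_{jk}\ge R_k.\tag{4}$$

**Coding scheme.** Fix $\delta>0$ smaller than a quarter of every layer's length.

1) Choose $o_k\in\mathcal X_k$ with $\gamma_{o_k}=1$. Give every other $a\in\mathcal X_k$ the base count $m_a=\lfloor n^{\gamma_a}/|\mathcal X|\rfloor$. Give $o_k$ the remaining count, which is at least $n/|\mathcal X|$.

2) Write the message of user $k$ as digits $t_{jki}$, each an integer with $0\le t_{jki}<\lfloor n^{\beta_j-\alpha_j-2\delta}\rfloor$. By (4), this gives at least $n^{R_k-\epsilon}$ messages when $\delta$ is small and $n$ is large.

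3) Form

$$v_{jk}=n^{\alpha_j+\delta}\sum_i t_{jki}b_{jki}\in U_k(A^j,B^j),\qquad |v_{jk}|\le Cn^{\beta_j-\delta}.$$

4) Round $v_{jk}$ to an integer vector $\bar v_{jk}\in U_k(A^j,A^j)$ with $|\bar v_{jk}-v_{jk}|\le C$. This is possible even if $E$ has irrational entries. For $a\in A^j$, the row $E_a$ is supported in one component of the graph defining $N_E(A^j)$. Hence $U_k(A^j,A^j)$ is defined by equations with coefficients $0$ and $1$. Its integer points form a full lattice in it, and it contains $U_k(A^j,B^j)$.

5) User $k$ sends its base histogram plus $\sum_j\bar v_{jk}$.

Let $x$ be $m$ plus any subcollection of the $\bar v_{jk}$. By (3), for large $n$,

$$0\le x_a\le2n^{\gamma_a}\ \text{ for all }a,\qquad x_a\ge cn^{\gamma_a}\ \text{ if }\gamma_a>0.\tag{5}$$

Each user's counts still sum to $n$, so the codewords are valid.

**Reliability.** Decode the layers from the highest to the lowest. At layer $j$, subtract from $Y$ the mean contributions of the base histogram and of the higher layers. Then project orthogonally to $N_W(B^j)$.

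Distinct digit tuples in layer $j$ give projected signals $\sum_kv_{jk}W$ at distance at least $cn^{\alpha_j+\delta}$. The lower layers and the rounding errors together have size at most $Cn^{\alpha_j}$. By (1), (3) and (5), the projected noise has mean square at most $Cn^{2\alpha_j}$. Chebyshev's inequality bounds the probability that nearest-point decoding first fails at layer $j$ by $Cn^{-2\delta}$. The number of layers is fixed.

**Secrecy.** Let $Q_n$ be the law of $Z$ under input $m$. Add the vectors $\bar v_{jk}$ one at a time. It suffices to compare inputs $x$ and $x+\bar v$ in one such step. We drop the indices $j,k$.

We have $vE\in N_E(B)$, of norm at most $Cn^{\beta-\delta}$. We also have $(\bar v-v)E\in N_E(A)$, of norm at most $C$. Since $N_E(B)=\sum_{a\in B}N_E(\{a\})$, and similarly for $A$, we can write

$$\bar vE=\sum_{a\in A}\nu_a,\qquad \nu_a\in N_E(\{a\}),\qquad |\nu_a|\le\begin{cases}Cn^{\beta-\delta},&a\in B,\\ C,&a\in A\setminus B.\end{cases}$$

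The real vectors $u_a^0=\bar v_aE_a-\nu_a$ solve the system

$$\operatorname{supp}u_a\subseteq\operatorname{supp}E_a,\qquad\sum_z u_{a,z}=\bar v_a\ \ (a\in A),\qquad\sum_{a\in A}u_a=0.$$

Its constraint matrix is the incidence matrix of a bipartite graph, and so is totally unimodular. By the Hoffman–Kruskal theorem [14], the system has an integer solution $(u_a)$ whose entries are floors or ceilings of those of $(u_a^0)$.

Apply Lemma 2 for each $a\in A$, with $m=x_a$, $h=\bar v_a$, $u=u_a$, and $p$ the restriction of $E_a$ to its support. By (3) and (5), $x_a\ge cn^\beta$ on $A$ and $x_a\ge cn^{2\beta}$ on $B$. Thus $\eta+x_a^{-1/2}\le C(n^{-\delta}+n^{-\beta/2})\le Cn^{-\delta}$.

We may therefore replace each $\operatorname{Mult}(x_a+\bar v_a,E_a)$ by $\operatorname{Mult}(x_a,E_a)+u_a$ at a total variation cost of $Cn^{-\delta}\log^3n$. The shifts $u_a$ sum to zero, so the resulting sum is the output for input $x$. This proves the total variation claim.

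Finally, $Z$ takes at most $(Kn+1)^{|\mathcal Z|}$ values. Its law conditioned on any function of the messages is within $n^{-c}$ of $Q_n$. By continuity of entropy, every such conditional entropy is within $O(n^{-c}\log n)$ of $H(Q_n)$. The mutual informations therefore vanish. ∎

## IV. Secrecy Capacity Region

**Theorem 3.** For every $K$, $W$ and $E$, we have $\mathcal C^I=\mathcal G$.

By Theorem 1, only the converse remains. We first prove two entropy estimates for independent codewords that satisfy, almost surely,

$$X_a\le2n^{\gamma_a}\ \text{ for all }a,\qquad X_a\ge n^{\gamma_a}\ \text{ if }\gamma_a>0.\tag{6}$$

Here $\gamma$ is any profile. All constants below are uniform in $\gamma$ and in the input distributions.

**Lemma 4.** Under (6),

$$H(Y\mid X)\ge\log n\int_0^1\dim N_W(A_{2\tau})\,d\tau-C.$$

*Proof.* Fix $X=x$. Consider the multigraph on $\mathcal Y$ with an edge $(a;y,y')$ of weight $\gamma_a$ whenever $\gamma_a>0$ and $y\ne y'$ lie in the support of $W_a$. Build a spanning forest greedily, in order of decreasing weight. Exactly $\dim N_W(A_{2\tau})$ of its edges have weight above $2\tau$. The integral in the lemma is therefore half the total weight of the forest.

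To each forest edge $(a;y,y')$, assign a group of $g=\lfloor x_a/|\mathcal Y|\rfloor$ transmitted copies of $a$. The groups can be taken disjoint, because the forest has fewer than $|\mathcal Y|$ edges. Reveal every output outside the groups. Within each group, reveal the symbols whose outputs lie outside $\{y,y'\}$, together with those outputs.

Conditionally, $Y$ is a fixed vector plus a sum of terms $J(e_y-e_{y'})$, one per forest edge. The $J$ are independent binomial variables. The edge vectors are linearly independent, so $Y$ determines every $J$.

For a given edge, the number of trials $N$ has law $\operatorname{Bin}(g,q)$, where $q=W_a(y)+W_a(y')$. The success probability is a fixed number in $(0,1)$. Thus the largest atom of $J$ given $N$ is at most $C/\sqrt{N+1}$. Also $\mathbb E[1/(N+1)]\le1/(q(g+1))$. By Jensen's inequality and (6),

$$H(J\mid N)\ge\tfrac12\log(g+1)-C\ge\tfrac12\gamma_a\log n-C.$$

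Summing over the forest proves the lemma. ∎

We next give the receiver a separate wire-tap observation of each user. For each $k$, draw a fresh copy $X'_{k^c}$ of the other users' codewords. Let $Z'_k$ be a fresh wire-tapper output when $X_k$ is sent together with this copy. Put $T_k=(X'_{k^c},Z'_k)$. The copies and the channel noises used for different $k$ are mutually independent, and independent of the actual transmission.

**Lemma 5.** Under (6), for every $S\subseteq\mathcal K$,

$$H(Y\mid T_S,X_{S^c})\le\log n\int_0^1\dim L_S(A_\tau,A_{2\tau})\,d\tau+C.$$

*Proof.* Fix $\tau\in[0,1]$, and write $A=A_\tau$, $B=A_{2\tau}$ and $L_\tau=L_S(A,B)$. We construct a function $\hat Y_\tau$ of $(T_S,X_{S^c})$ with

$$\mathbb E\operatorname{dist}(Y-\hat Y_\tau,L_\tau)^2\le Cn^{2\tau}.\tag{7}$$

Let $o_k$ maximize $\gamma$ on $\mathcal X_k$. Write

$$X_k=ne_{o_k}+v_k+r_k,\qquad v_k=\sum_{a\in A\cap\mathcal X_k}X_a(e_a-e_{o_k}).$$

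If $A\cap\mathcal X_k$ is nonempty, it contains $o_k$. Hence $v_k\in V_k(A)$, and $|r_k|\le Cn^\tau$ by (6).

From $T_k$ we can compute $D_k=Z'_k-\big(ne_{o_k}+\sum_{l\ne k}X'_l\big)E$. By (1) and (6),

$$D_k=v_kE+\nu_k+\zeta_k,\qquad\nu_k\in N_E(B),\qquad\mathbb E|\zeta_k|^2\le Cn^{2\tau}.$$

On $V_k(A)$, the map $v\mapsto vE$ modulo $N_E(B)$ has kernel $U_k(A,B)$. So there is a linear map $\Psi_k:\mathbb R^{\mathcal Z}\to\mathbb R^{\mathcal X}$ that vanishes on $N_E(B)$ and satisfies

$$v-\Psi_k(vE)\in U_k(A,B)\qquad\text{for all }v\in V_k(A).$$

There are finitely many pairs $(A,B)$, so these maps have uniformly bounded norms. Set

$$\hat Y_\tau=\Big(\sum_{k\notin S}X_k+\sum_{k\in S}\big(ne_{o_k}+\Psi_k(D_k)\big)\Big)W.$$

Then

$$Y-\hat Y_\tau=(Y-XW)+\sum_{k\in S}\big(v_k-\Psi_k(v_kE)\big)W+\sum_{k\in S}\big(r_k-\Psi_k(\zeta_k)\big)W.$$

The middle term lies in $L_\tau$. The first term is controlled by (1), and the last has mean square at most $Cn^{2\tau}$. This proves (7).

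The spaces $L_\tau$ decrease with $\tau$, form a right-continuous step function, and satisfy $L_1=\{0\}$. Choose an orthonormal basis $(\omega_i)$ of $\mathbb R^{\mathcal Y}$ such that each $L_\tau$ is spanned by some of its members. Let $\tau_i$ be the least $\tau$ with $\omega_i\perp L_\tau$. Then $\sum_i\tau_i=\int_0^1\dim L_\tau\,d\tau$.

Let $\Theta$ be an independent vector, uniform on the centered unit cube. The conditional entropy of $Y$ equals the conditional differential entropy of $Y+\Theta$. Subadditivity, the Gaussian entropy bound and (7) now give

$$H(Y\mid T_S,X_{S^c})\le\sum_i h\big(\langle Y+\Theta-\hat Y_{\tau_i},\omega_i\rangle\big)\le\sum_i\tau_i\log n+C.\qquad\blacksquare$$

*Proof of Theorem 3.* Take codes achieving $R$ under individual secrecy. Let $\Gamma_a$ be the number of binary digits of $X_a$, with $\Gamma_a=0$ when $X_a=0$. Then $H(\Gamma)=O(\log\log n)$. For each value $g$ of $\Gamma$, define the nonnegative quantity

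$$\Delta(g)=\sum_k\big[\log|\mathcal M_k|-H(M_k\mid\Gamma=g)\big]+H(M\mid Y,\Gamma=g)+\sum_k I(M_k;Z\mid X_{k^c},\Gamma=g).$$

By Fano's inequality and the secrecy requirement,

$$\mathbb E\Delta(\Gamma)\le2KH(\Gamma)+H(M\mid Y)+\sum_kI(M_k;Z\mid X_{k^c})=o(\log n).$$

Choose $g$ with $\Delta(g)=o(\log n)$, and condition on $\Gamma=g$ from now on. This event is a product of events for the separate users, so the pairs $(M_k,X_k)$ remain independent. Condition (6) holds with

$$\gamma_a^{(n)}=\log_n\max\{1,2^{g_a-1}\}.$$

Each user sends some symbol at least $n/|\mathcal X|$ times. Hence $\max_{a\in\mathcal X_k}\gamma^{(n)}_a\to1$.

Construct the $T_k$ from the conditioned laws. The pairs $(M_k,T_k)$ for $k\in S$ are mutually independent and independent of $X_{S^c}$. Each is distributed as $(M_k,X_{k^c},Z)$. Moreover, $Y$ is independent of the messages and the $T_k$ given $X$. Therefore

$$\begin{aligned}
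H(M_S)&\le I(M_S;Y\mid X_{S^c})+H(M\mid Y)\\
&\le I(M_S;T_S\mid X_{S^c})+I(M_S;Y\mid T_S,X_{S^c})+H(M\mid Y)\\
&\le\sum_{k\in S}I(M_k;Z\mid X_{k^c})+H(Y\mid T_S,X_{S^c})-H(Y\mid X)+H(M\mid Y).
\end{aligned}$$

Lemmas 4 and 5 give, simultaneously for all $S$,

$$\sum_{k\in S}\log|\mathcal M_k|\le F_S(\gamma^{(n)})\log n+\Delta(g)+C.$$

Pass to a subsequence on which $\gamma^{(n)}$ converges. Its limit $\gamma$ is admissible, and continuity of $F_S$ gives $R\in\mathcal G(\gamma)$. Since $\mathcal G$ is closed, the proof is complete. ∎

For a single user, write $f=f_{\{1\}}$ and let $C_s$ be the secrecy capacity.

**Corollary 3.1.** For one user,

$$C_s=\max_{\emptyset=B_0\subsetneq B_1\subseteq B_2\subseteq\cdots\subseteq\mathcal X}\ \sum_{j\ge1}2^{-j}f(B_j,B_{j-1}).\tag{8}$$

Equivalently, $C_s=\max_{A\ne\emptyset}\frac12\big(f(A,\emptyset)+\phi(A)\big)$, where

$$\phi(B)=\max\Big\{f(B,B),\ \max_{A\supsetneq B}\tfrac12\big(f(A,B)+\phi(A)\big)\Big\}.$$

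In particular, $2^{|\mathcal X|}C_s$ is an integer.

*Proof.* Split (2) into dyadic intervals and rescale each of them:

$$F(\gamma)=2\int_{1/2}^1\sum_{j\ge1}2^{-j}f\big(A_{2^{1-j}\tau},A_{2^{2-j}\tau}\big)\,d\tau.$$

For admissible $\gamma$ this is an average of the sums in (8). Conversely, any chain is realized by setting $\gamma_a=2^{1-j}$ on $B_j\setminus B_{j-1}$, and $\gamma_a=0$ on unused symbols.

Let $\phi(B)$ be the best value of a chain that starts at $B_0=B\neq\emptyset$. It satisfies $\phi(B)=\max_{A\supseteq B}\frac12(f(A,B)+\phi(A))$. The constant chain gives $\phi(B)\ge f(B,B)$, with equality if $A=B$ attains the maximum. This yields the recursion. The last claim follows by downward induction on $|B|$. ∎

**Corollary 3.2.** Suppose that all users have copies of one alphabet and one channel pair, with single-user secrecy capacity $C_s$. Then

$$\mathcal C^I=\mathcal C^C=\Big\{R\ge0:\sum_kR_k\le C_s\Big\}.$$

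*Proof.* Give every user the same optimal profile. The spaces $U_k(A,B)W$ then coincide, so $F_S=C_s$ for every nonempty $S$. Thus the simplex lies in $\mathcal C^I\subseteq\mathcal C^C$.

Conversely, merging the users turns a collectively secret code into a single-user secret code of length $Kn$. The proof of Theorem 3 applies along these lengths, and $\log(Kn)/\log n\to1$. ∎

## V. Examples and Observations

*Strictly positive channels.* Suppose that $W$ and $E$ have no zeros. For $\tau<1/2$, the space $N_W(A_{2\tau})$ contains every zero-sum vector, so these levels contribute nothing. For $\tau>1/2$ both noise spaces vanish, and it is best to use every symbol. The region is therefore

$$\sum_{k\in S}R_k\le\frac12\dim\sum_{k\in S}\{vW:\operatorname{supp}v\subseteq\mathcal X_k,\ vE=0\},\qquad S\subseteq\mathcal K.$$

For one user,

$$C_s=\tfrac12\big(\operatorname{rank}[W\ \ E]-\operatorname{rank}E\big).$$

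Taking a wire-tapper with a single output recovers the capacity $(\operatorname{rank}W-1)/2$ of [7], [8]. At the other extreme, a positive wire-tap channel with independent rows leaves no secrecy capacity, however noisy it is.

*Arbitrarily many scales can be needed.* Fix $\ell\ge1$ and take one user with inputs $a_j,a'_j$ for $1\le j\le\ell$. Let $W_{a_j}$ and $W_{a'_j}$ both have support $\{0,\dots,j\}$, with different masses at $j$. The wire-tapper has letters $z_j,z'_j$ for $0\le j\le\ell$, distinct except that $z_0=z'_0$. Put

$$E_{a_j}=\tfrac12e_{z_{j-1}}+\tfrac14(e_{z_j}+e_{z'_j}),\qquad E_{a'_j}=\tfrac12e_{z'_{j-1}}+\tfrac14(e_{z_j}+e_{z'_j}).$$

We claim that $C_s=1-2^{-\ell}$.

Let $i$ be the largest index occurring in $B$, with $i=0$ if $B$ is empty. Then $N_W(B)$ consists of the zero-sum vectors on $\{0,\dots,i\}$, and $N_E(B)$ vanishes on letters of index above $i$. Suppose $v\in U_1(A,B)$ has largest index $j>i$ in its support. The coordinate $z_j$ of $vE$ forces $v_{a_j}+v_{a'_j}=0$. If $j\ge i+2$, the coordinates $z_{j-1}$ and $z'_{j-1}$ also force $v_{a_j}=v_{a'_j}$, a contradiction.

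Hence $f(A,B)\le1$, with equality only if $A$ contains a symbol of index $i+1$. At most $\ell$ terms in (8) are then nonzero, so $C_s\le1-2^{-\ell}$. The chain that adds the pair $a_j,a'_j$ at step $j$ attains this value. Every optimal chain increases strictly for $\ell$ steps. In the resulting code, pair $j$ is used on the order of $n^{2^{1-j}}$ times, and its signal is hidden by the noise of pair $j-1$.

*The region need not be convex.* Take two users, $\mathcal Y=\{0,1,2\}$, and a wire-tapper with a single output. User 1 has an idle symbol that produces $0$ and an active symbol that produces a uniform element of $\{1,2\}$. User 2 has an idle symbol that produces $2$ and an active symbol that produces a uniform element of $\{0,1\}$.

The idle symbols create no noise, so we may give them exponent one. By symmetry, let the active exponents be $s\ge t$. Equation (2) gives

$$F_{\{1\}}=s-\frac t2,\qquad F_{\{2\}}=\frac t2,\qquad F_{\{1,2\}}=s-\frac t2+\Big(t-\frac s2\Big)^+.$$

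The last quantity is at most one, with equality only at $(s,t)=(1,0)$ and $(1,1)$. Thus the only points of $\mathcal C^I$ with sum rate one are $(1,0)$, $(\frac12,\frac12)$ and $(0,1)$. Time sharing does not fill the gaps, because the receiver cannot tell which part of the block a symbol came from.

## VI. Conclusions

We have determined the individual secrecy capacity region of the noisy permutation multiple access wire-tap channel for all finite channels. The result also gives the secrecy capacity of every single-user noisy permutation wire-tap channel, and the collective secrecy region for identical users. Encoder randomness does not enlarge these regions, and neither does relaxing vanishing leakage to leakage $o(\log n)$.

We have not determined the collective secrecy region when the users have different channels. In that setting one user's undisclosed codeword can mask another's, so Theorem 1 gives an inner bound but our converse does not apply. Models in which the users' symbols interact before they are shuffled, as in [9], are also not covered.

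## References

[1] A. D. Wyner, "The wire-tap channel," *Bell Syst. Tech. J.*, vol. 54, 1975.

[2] I. Csiszár and J. Körner, "Broadcast channels with confidential messages," *IEEE Trans. Inf. Theory*, vol. 24, 1978.

[3] E. Tekin and A. Yener, "The Gaussian multiple access wire-tap channel," *IEEE Trans. Inf. Theory*, vol. 54, 2008.

[4] Y. Ishai, E. Kushilevitz, R. Ostrovsky and A. Sahai, "Cryptography from anonymity," *Proc. FOCS*, 2006.

[5] A. Cheu, A. Smith, J. Ullman, D. Zeber and M. Zhilyaev, "Distributed differential privacy via shuffling," *Proc. EUROCRYPT*, 2019.

[6] M. Kovačević and V. Y. F. Tan, "Codes in the space of multisets: coding for permutation channels with impairments," *IEEE Trans. Inf. Theory*, vol. 64, 2018.

[7] A. Makur, "Coding theorems for noisy permutation channels," *IEEE Trans. Inf. Theory*, vol. 66, 2020.

[8] J. Tang and Y. Polyanskiy, "Capacity of noisy permutation channels," *IEEE Trans. Inf. Theory*, vol. 69, 2023.

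[9] W. Lu and A. Makur, "Permutation capacity region of adder multiple-access channels," *IEEE Trans. Inf. Theory*, vol. 70, 2024.

[10] P. K. Vippathalla and N. Kashyap, "The secure storage capacity of a DNA wiretap channel model," *IEEE Trans. Inf. Theory*, vol. 69, 2023.

[11] A. S. Avestimehr, S. N. Diggavi and D. N. C. Tse, "Wireless network information flow: a deterministic approach," *IEEE Trans. Inf. Theory*, vol. 57, 2011.

[12] A. Khisti and G. W. Wornell, "Secure transmission with multiple antennas, Part II: the MIMOME wiretap channel," *IEEE Trans. Inf. Theory*, vol. 56, 2010.

[13] J. Edmonds, "Submodular functions, matroids, and certain polyhedra," in *Combinatorial Structures and Their Applications*, Gordon and Breach, 1970.

[14] A. J. Hoffman and J. B. Kruskal, "Integral boundary points of convex polyhedra," in *Linear Inequalities and Related Systems*, Princeton Univ. Press, 1956.
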